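\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{fullpage,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\LL}{\mathbb L}
\newcommand{\TT}{\mathcal T}
\newcommand{\NN}{\mathcal N}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
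\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Invariants of self-dual actions on Artin--Schelter regular algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a noncommutative Hochster--Roberts theorem for self-dual actions. If a reductive group $G$ acts on a noetherian Artin--Schelter regular algebra $A$ in characteristic zero, and the homogeneous components of $A$ are self-dual, then $A^G$ is Artin--Schelter Cohen--Macaulay. It is Artin--Schelter Gorenstein when $G$ is connected. This covers every action of $\SL(2)$, of the symplectic and odd orthogonal groups, and of the groups of type $G_2$, $F_4$, $E_7$ and $E_8$.
\end{abstract}

\maketitle

\section*{Introduction}

Let a reductive group $G$ act linearly on a polynomial ring $A$ in characteristic zero. The Hochster--Roberts theorem~\cite{HR} says that $A^G$ is Cohen--Macaulay. One would like to know whether this remains true when $A$ is a noncommutative polynomial ring, that is, a noetherian Artin--Schelter (AS) regular algebra.

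The answer is positive for finite groups~\cite{JZ} and for semisimple Hopf algebras~\cite{KKZ}, where $A$ is a finite module over the invariants. For quantum planes much more is known~\cite{CKWZ}. In particular, Bichon, Neshveyev and Yamashita~\cite{BNY} used graded twisting to identify the invariants of most quantum subgroups of $\SL_{-1}(2)$ with classical ones. For infinite groups the closest earlier work is that of St-Pierre~\cite{SP}. She deduces the Cohen--Macaulay property from the commutative theorem for very general members of a flat family through a polynomial ring. The classical proofs use either the Frobenius map or resolution of singularities~\cite{Bo}, and neither is available for a general regular algebra.

The goal of this paper is the following result.

\begin{main}
Let $A$ be a noetherian AS regular algebra over an algebraically closed field of characteristic zero, and let a reductive group $G$ act rationally on $A$ by graded automorphisms. Assume that every $A_n$ is a self-dual module over the identity component $G^\circ$. Then $A^{G^\circ}$ is AS Gorenstein and $A^G$ is AS Cohen--Macaulay.
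\end{main}

The assumption is automatic when $G^\circ$ is semisimple with no simple factor of type $A_n$ ($n\ge2$), $D_{2n+1}$ or $E_6$, so for these groups the question is answered completely. We do not require $A$ to be a deformation of a commutative ring or to satisfy a polynomial identity, and we do not require the action to be large or generic. We have not been able to remove self-duality, see Remark~\ref{rem:open}. The paper is organized as follows.

\smallskip

Section~\ref{sec:prelim} fixes the notation. Since the proof is an induction that passes through dg algebras, we work with these from the start.

\smallskip

In Section~\ref{sec:verma} we attach to a one-parameter subgroup a derived Verma module and a smaller regular algebra, which replace the attracting and fixed loci. The truncation functors used here are modelled on those of Halpern-Leistner~\cite{HL} and Yeung~\cite{Ye}. Their finiteness properties in our setting are obtained by rotating the one-parameter subgroup.

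\smallskip

In Section~\ref{sec:local} we compute the local cohomology of the invariants by a complex indexed by parabolic subgroups. This is a noncommutative form of Van den Bergh's method~\cite{VdB1}, with a Bruhat filtration argument in the style of~\cite{DL}. It proves the theorem when the half-sum $\rho$ of the positive roots is interior to a polytope $\Pi$ determined by $A$.

\smallskip

Section~\ref{sec:levi} treats all other positions of $\rho$, which is where self-duality is essential. We find a proper Levi subgroup $L$ and a regular $L$-algebra $C$ such that the Gorenstein property of $C^L$ implies that of $A^G$. If $\rho\notin\Pi$, then the two algebras are even quasi-isomorphic. The use of such polytopes together with Bott's theorem, here and in Section~\ref{sec:local}, comes from the work of \v Spenko and Van den Bergh on polynomial rings~\cite{SV1,SV2}.

\smallskip

In Section~\ref{sec:main} we complete the proof and apply the result to graded twistings.

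\section{Preliminaries}\label{sec:prelim}

The ground field $K$ is algebraically closed of characteristic zero. Until Section~\ref{sec:main} the group $G$ is connected and reductive. Modules are right modules unless stated otherwise. Tensor products over dg algebras and induction functors are derived, with one indicated exception. The dimension and the weights of a complex are those of its total cohomology. A \emph{shift} may change both the cohomological and the internal degree. We write $\Loc(\dots)$ for the localizing subcategory generated by given objects.

\subsection{Graded algebras}

Let $S$ be a noetherian connected graded algebra, and $\m=S_{>0}$. It is \emph{AS Gorenstein} if on either side it has finite injective dimension and $\Ext^*_S(K,S)$ is one-dimensional. It is \emph{AS regular} if in addition it has finite global dimension. It is \emph{AS Cohen--Macaulay} if its left and right local cohomology $H^*_\m(S)$ is concentrated in one and the same degree.

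We will use the following result of Van den Bergh~\cite[Theorem~6.3]{VdB2}, combined with~\cite[Corollary~3.6]{AZ}. Suppose that, on both sides, the modules $H^i_\m(N)$ for finitely generated $N$ are bounded above in degree and vanish for all $i$ larger than a constant. Then $S$ has a balanced dualizing complex. This complex is the graded dual of $\RG_\m(S)$, computed on either side, and it has finite injective dimension on both sides.

\subsection{Reductive groups}

Fix a maximal torus and a Borel subgroup $T\subset B$, the roots of $B$ being positive. Let $\X$ be the character lattice, $W$ the Weyl group and $w_0$ its longest element. We identify $\X_\R$ with its dual by a rational $W$-invariant scalar product. An element $\lambda\in\X_\R$ defines a parabolic subgroup $P_\lambda=L_\lambda U_\lambda$, where $U_\lambda$ has the roots $\alpha$ with $\lambda(\alpha)>0$. The \emph{label} of an irreducible $G$-module with lowest weight $\mu$ is $\mu-\rho$.

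For $P=P_\lambda$ and $L=L_\lambda$ we have the following standard facts~\cite{Ja}.
\begin{itemize}
\item[(I1)] (Bott) The complex $\Ind_B^G\mu$ is zero if $\mu-\rho$ is singular. Otherwise it is a shift of the irreducible module whose label is conjugate to $\mu-\rho$.
\item[(I2)] If a complex $M$ of $P$-modules has $\lambda$-weights $\le0$, then $\RG(P,M)\simeq M^L$. Indeed, the other terms of the Chevalley--Eilenberg complex of $U_\lambda$ have negative $\lambda$-weights. Similarly $\RG(B,M)\simeq\RG(B\cap L,M)$ if $\lambda$ is dominant.
\item[(I3)] The functor $\Ind_P^G$ is right adjoint to restriction. It is left adjoint to $X\mapsto X\otimes\omega_P[\dim G/P]$, where the character $\omega_P$ is the sum of the roots of $U_\lambda$.
\end{itemize}

\subsection{Regular dg algebras}

A \emph{$G$-algebra} is a dg algebra $R=\bigoplus_{n\ge0}R_n$ with $R_0=K$, where the $R_n$ are finite dimensional complexes of rational $G$-modules and $G$ acts by automorphisms. We call $n$ the internal degree. For $T\subset H\subset G$, let $D(H,R)$ be the derived category of graded $H$-equivariant dg modules. We write $\RHom_H$ for morphisms in this category, summed over all internal degrees.

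The cohomology of $X\in D(H,R)$ is graded by $\LL=\X\oplus\Z$. Let $\deg\colon\LL\to\Z$ be the projection, and let $X\langle x\rangle$ be $X$ with the grading translated by $x\in\LL$. Denote by $\supp X\subset\LL$ the support of the cohomology, and put
$$
\Tor X=X\otimes_RK,\qquad \gen X=\supp\Tor X,\qquad X^\vee=\RHom_R(X,R),\qquad E=\Tor K.
$$
If $X$ is bounded below in internal degree, it has an exhaustive filtration with subquotients $(\Tor X)_n\otimes R$. Such an $X$ is \emph{perfect} if $\Tor X$ is finite dimensional. Induction from parabolic subgroups commutes with $\Tor$ and preserves perfect modules.

\begin{definition}
A $G$-algebra $R$ is \emph{regular} if
\begin{enumerate}
\item[(R1)] $H^i(R)=0$ for $i>0$ and for $i\ll0$, and $H^*(R)$ is noetherian on both sides;
\item[(R2)] $E$ is finite dimensional, and $K^\vee$ is one-dimensional on both sides.
\end{enumerate}
It is \emph{self-dual} if the Euler characteristic of every $R_n$ is a self-dual character of $T$.
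\end{definition}

Under (R1), call $X$ \emph{pseudo-coherent} if the $H^0(R)$-modules $H^i(X)$ are finitely generated and vanish for $i\gg0$. Then $\Tor X$ is finite dimensional in each cohomological degree. If $E$ is finite dimensional, the perfect modules are exactly the bounded pseudo-coherent ones.

From now on $R$ is regular. For a functional $\theta\colon\LL\to\R$, put $h(\theta)=\max\theta(\supp E)$. Let $Z\subset\X_\R$ be the convex hull of the $T$-weights of $E$, and put
$$
\Pi=\tfrac12Z,\qquad S=R^G,\qquad F=K\otimes_SR\in D(G,R).
$$
Then $\RHom_G(F,X)=\RHom_S(K,X^G)$. By the usual argument with the Reynolds operator, $S$ satisfies (R1), and the isotypic components of $H^*(R)$ are finitely generated over $H^0(S)$ on both sides. Hence $F$ is pseudo-coherent, and every $H^i(F)$ has finite dimensional isotypic components.

\section{Verma modules}\label{sec:verma}

\subsection{Supports}

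For a perfect module $X$, let $\mathcal B(X)$ be the convex cone of functionals on $\LL$ that are bounded above on $\supp X$. It contains a neighbourhood of $-\deg$, since $H^*(R)$ is a finitely generated algebra.

\begin{lemma}\label{lem:supp}
The cone $\mathcal B(X)$ is a union of closed normal cones at vertices of the convex hull of $\supp E$. If $X\ne0$ and $\theta\in\mathcal B(X)$, then
$$
\max\theta(\gen X)=\max\theta(\supp X)+h(\theta).
$$
\end{lemma}

\begin{proof}
Assume first that $\theta\in\mathcal B(X)$ attains its maximum on $\supp E$ at a single point $e$. The complex $\Tor X$ has a finite filtration with subquotients $X\otimes E_y$, $y\in\supp E$. So if $x\in\supp X$ and $x+e\notin\gen X$, then $x+e-y\in\supp X$ for some $y\ne e$. Passing from $x$ to $x+e-y$ increases $\theta$ by at least a fixed amount, so this step cannot be repeated forever. Therefore
\begin{equation}\label{eq:supp}
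\supp X\subset\gen X-e+\sum_{y\in\supp E}\Z_{\ge0}\,(y-e).
\end{equation}
Thus $\mathcal B(X)$ contains the closed normal cone at $e$, and the inequality $\ge$ holds on that cone. The functionals just considered are dense in $\mathcal B(X)$, so these cones cover it. The opposite inequality follows from $\gen X\subset\supp X+\supp E$.
\end{proof}

\subsection{Truncations}\label{ssec:trunc}

Let $\theta$ be a rational functional on $\LL$, rescaled so as to take integer values. Write $X_{[w]}$ for the part of $X$ of $\theta$-weight $w$. For every $c\in\Z$ there is a functorial triangle
$$
X'\to X\to\Delta_cX,
$$
where $X'\in\Loc(R\langle x\rangle:\theta(x)>c)$ and $\Delta_cX$ has $\theta$-weights $\le c$. It is obtained by attaching cells that kill the classes of weight $>c$. If $X$ is pseudo-coherent, we can proceed by descending cohomological degree, and by (R1) finitely many cells suffice in each degree. So $\Delta_cX$ is again pseudo-coherent.

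We call $\Delta=\Delta_0R$ the \emph{Verma module} of $\theta$. Apart from one generator in degree $0$, the complex $\Tor\Delta$ has positive $\theta$-weights. Denote by $\Delta^\ell$ the left Verma module of $\theta$, and by $\Delta^-$ the left Verma module of $-\theta$. Put
$$
C=\RHom_R(\Delta,\Delta)_{[0]}\simeq\Delta_{[0]},\qquad E_C=K\otimes_CK.
$$

The fibre of $\Delta_wX\to\Delta_{w-1}X$ belongs to $\Loc(\Delta\langle x\rangle:\theta(x)=w)$. By Morita theory~\cite{Ke} it has the form $J_w(X)\otimes_C\Delta$, where $J_w(X)=(\Delta_wX)_{[w]}$. As complexes,
\begin{equation}\label{eq:J}
J_w(X)\simeq(X\otimes_R\Delta^-)_{[w]}.
\end{equation}
Indeed, the right hand side vanishes on $R\langle x\rangle$ for $\theta(x)>w$, since $\Delta^-$ has weights $\ge0$. It equals $X_{[w]}$ if $X$ has weights $\le w$, since all generators of $\Delta^-$ except the first have negative weight. If $X$ is perfect, then $\Delta_wX=0$ for $w\ll0$, so $\Delta_cX$ is a finite iterated extension of the modules $J_w(X)\otimes_C\Delta$ with $w\le c$.

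\begin{theorem}\label{thm:verma}
For every rational $\theta$ the following properties hold.
\begin{enumerate}
\item[(i)] The modules $\Delta$ and $\Delta^\ell$ are perfect, and $\Delta^\vee\simeq\Delta^\ell\langle-\eta\rangle[j]$ for some $\eta\in\LL$ and $j\in\Z$.
\item[(ii)] We have $\theta(\eta)=h(\theta)$. The complex $(\Tor\Delta)_{[h(\theta)]}$ is one-dimensional, of degree $\eta$. The top part $(\Delta^\vee)_{[-h(\theta)]}$ of $\Delta^\vee$ is a free $C$-module of rank one.
\item[(iii)] The algebra $C$ is regular, $E_{[h(\theta)]}\simeq E_C\langle\eta\rangle$ up to a cohomological shift, and $\Delta^-$ is perfect.
\item[(iv)] If $X$ is perfect, then so are $J_w(X)$ and $\Delta_cX$. As $c$ varies, $\gen\Delta_cX$ stays within a bounded distance of $\supp X$, and the cohomological degrees of $\Tor\Delta_cX$ stay bounded.
\item[(v)] If a $C$-module $J$ has a single $\theta$-weight, then $\supp(J\otimes_C\Delta)$ is contained in the sum of $\supp J$ and the monoid generated by $\gen\Delta^-$.
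\end{enumerate}
\end{theorem}

\begin{proof}
We first show that (i) for a given $\theta$ implies (ii)--(v) for the same $\theta$. Note that (i) is left-right symmetric. Write $h=h(\theta)$.

\smallskip

(ii) Duality identifies $\Tor\Delta$ with the dual of $\Tor\Delta^\ell$, translated by $\eta$. So its top $\theta$-weight is $\theta(\eta)$, with multiplicity one, and $\theta(\eta)=h$ by Lemma~\ref{lem:supp}. Duality also identifies $C^{\mathrm{op}}$ with the weight zero endomorphisms of $\Delta^\ell$, and $(\Delta^\ell)_{[0]}$ is free of rank one over these.

\smallskip

(iii) The algebra $H^0(C)$ is a quotient of the noetherian algebra $H^0(R)_{[0]}$, and the weight spaces of a finitely generated $H^0(R)$-module are finitely generated over the latter. As $\Delta$ is perfect, this gives (R1) for $C$ on the right. Using $\Delta^\ell$ we get it on the left. It also shows that $J_w(X)$ is pseudo-coherent whenever $X$ is.

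We have $J_0(K)=K$, and $\Tor\Delta_{-1}K$ has weights $<h$. Therefore
$$
E_{[h]}\simeq K\otimes_C(\Tor\Delta)_{[h]}.
$$
By (ii) this is a translate of $E_C$, which is thus finite dimensional. If $\Delta_wK$ is perfect, then $J_w(K)$ is bounded, hence perfect over $C$, and so $\Delta_{w-1}K$ is perfect. By descending induction all $J_w(K)$ are perfect, and almost all of them are zero. By~\eqref{eq:J} their sum is $\Tor\Delta^-$. This complex is therefore bounded, and it is finite dimensional in each degree because $\Delta^-$ is pseudo-coherent. So $\Delta^-$ is perfect and the $J_w(K)$ are finite dimensional.

Let $w$ be minimal with $J=J_w(K)\ne0$. The dual of $J_{w'}(K)\otimes_C\Delta$ has weights $\le-w'-h$. Hence by (ii) the part of $K^\vee$ of weight $-w-h$ is a shift of $\RHom_C(J,C)\ne0$. This complex is thus one-dimensional. By biduality, $M=\RHom_{C^{\mathrm{op}}}(K,C)$ is a shift of $J$, so it is finite dimensional. By symmetry so is $M'=\RHom_C(K,C)$. Now $K\simeq\RHom_C(M,C)$ has a filtration with subquotients $(M_n)^*\otimes M'$. No cancellation is possible in the highest or the lowest internal degree. Hence $M$ and $M'$ are one-dimensional, and $C$ satisfies (R2).

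\smallskip

(iv) By~\eqref{eq:J} the pseudo-coherent module $J_w(X)$ is bounded, hence perfect. So $\Delta_cX$ is perfect. Moreover, $\Tor\Delta_cX$ has a finite filtration whose subquotients are direct summands of $X\otimes\Tor\Delta^-\otimes E_C\otimes\Tor\Delta$. This gives both bounds.

\smallskip

(v) For $X=J\otimes_C\Delta$ we have $X\otimes_R\Delta^-\simeq J$ by~\eqref{eq:J}. So if $x\in\supp X\setminus\supp J$, then $x-y\in\supp X$ for some nonzero $y\in\gen\Delta^-$. As $\theta(y)<0$, this step can be repeated only finitely many times.

\smallskip

It remains to prove (i). Put $\theta_s=\theta-s\deg$. For large $s$ both Verma modules of $\theta_s$ are equal to $R$, so (i) holds. Assume (i) holds for $\theta_s$ with $s$ rational. With $\Delta$, $C$ and $\eta$ now referring to $\theta_s$, put
$$
X=K\otimes_C\Delta,\qquad X^\ell=\Delta^\ell\otimes_CK.
$$
By (iii) these modules are perfect and dual to each other up to a translation by some $\eta'$. Moreover, $\deg\eta'>\deg\eta$ unless $C\simeq K$.

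All generators of $X$ except the first have $\theta_s\ge0$ and $\deg>0$. Hence they have $\theta_t>0$ for every $t<s$. On the other hand, by (v) we have $\theta_t\le0$ on $\supp X$ for $t<s$ close to $s$. So $X$ is the Verma module of $\theta_t$ for $s'\le t<s$, where $s'<s$ is the supremum of $\theta(x)/\deg x$ over the nonzero $x\in\supp X$. This supremum is either $-\infty$, or attained, or equal to the least $t$ with $\theta_t\in\mathcal B(X)$. By Lemma~\ref{lem:supp} it is therefore rational or $-\infty$.

The same applies to $X^\ell$. Replace $s'$ by the larger of the two suprema. Then (i) holds for all rational $t$ with $s'\le t<s$. If $s'$ is finite, we repeat the construction at $s'$. The algebra $C$ of $\theta_{s'}$ is not $K$, since otherwise both intervals would extend beyond $s'$. So $\deg\eta$ increases at every further step. But $\eta\in\supp E$ by (iii). Hence the process stops, and (i) holds for all rational $s$.
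\end{proof}

Suppose now that $\theta=\lambda+s\deg$ with $\lambda\in\X_\Q$. The part of weight $>c$ of a $P_\lambda$-module is $P_\lambda$-stable. So the cells can be attached equivariantly, and $\Delta_c$ is defined on $D(H,R)$ for $T\subset H\subset P_\lambda$.

For $\theta=\lambda$ we regard $C$ as an $L_\lambda$-algebra. To do so we take a finite $L_\lambda$-equivariant semifree model of $\Delta$, and keep only the scalars and the endomorphisms of positive internal degree. Let $H$ be $P_\lambda$, or $B$ if $\lambda$ is dominant. By (I2), morphisms between $H$-equivariant modules that are generated in $\lambda$-weights $\ge w$ and have $\lambda$-weights $\le w$ are the same as $(H\cap L_\lambda)$-equivariant ones. Thus $J\otimes_C\Delta$ is canonically $H$-equivariant for every $J\in D(H\cap L_\lambda,C)$ of $\lambda$-weight $w$.

\subsection{The weight polytope}

Take $\theta=\lambda\in\X_\Q$. Denote by $Z_+$, $Z_0$ and $Z_-$ the convex hulls of the $T$-weights of $\Tor\Delta$, $E_C$ and $\Tor\Delta^-$. All three contain $0$, and $\lambda$ is positive on $Z_+\setminus\{0\}$. From now on $\eta$ stands for the $\X$-component of the element from Theorem~\ref{thm:verma}. It is a character of $L_\lambda$.

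\begin{lemma}\label{lem:poly}
We have $Z=Z_-+Z_0+Z_+$. If $R$ is self-dual, then $C$ is self-dual, the polytopes $Z$ and $Z_0$ are symmetric about $0$, and
\begin{equation}\label{eq:Pi}
\Pi=\Pi_0+Z_+-\tfrac12\eta,\qquad\text{where }\Pi_0=\tfrac12Z_0.
\end{equation}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:verma}(iii), applied to generic rational functionals, the vertices of the convex hull of $\supp E$ have multiplicity one in $E$. The filtration of $K$ by the modules $J_w(K)\otimes_C\Delta$ gives a filtration of $E$ with associated graded complex $\Tor\Delta^-\otimes E_C\otimes\Tor\Delta$. The part of this tensor product where a generic functional is maximal cannot cancel. So the vertices for the three factors also have multiplicity one.

It follows that the four polytopes are the projections to $\X_\R$ of the Newton polytopes of the Euler characteristics $p,p_-,p_0,p_+\in\Z[\LL]$ of $E$ and of the three factors. As $p=p_-p_0p_+$, the first assertion follows.

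The factors of $p$ are uniquely determined by $p$, since $\log p_-$, $\log p_0$ and $\log p_+$ are the parts of $\log p$ of negative, zero and positive $\lambda$-weight. In particular, $\Tor\Delta^\ell$ also has Euler characteristic $p_+$, so $Z_+=\eta-Z_+$ by Theorem~\ref{thm:verma}(i).

Finally, $p$ and $p_0$ are the inverses of the Euler characteristics of $R$ and $C$. If $R$ is self-dual, then $(\mu,n)\mapsto(-\mu,n)$ fixes $p$. It therefore fixes $p_0$ and exchanges $p_+$ with $p_-$. Hence $Z_-=-Z_+=Z_+-\eta$, which gives~\eqref{eq:Pi}.
\end{proof}

\begin{lemma}\label{lem:dist}
Let $\Sigma$ be the sum of $Z$ and a rational subspace of $\X_\R^W$, or let $\Sigma=\Pi$ with $R$ self-dual. Let $x\notin\Sigma$ be rational and antidominant, let $q$ be the point of $\Sigma$ nearest to $x$, and put $\lambda=q-x$. Then $\lambda$ is rational and dominant, and
$$
\dist(x+\gamma,\Sigma)<\dist(x,\Sigma)\quad\text{for all }\gamma\in Z_+\setminus\{0\}.
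$$
\end{lemma}

\begin{proof}
Rationality is clear. The functional $\lambda$ attains its minimum on $\Sigma$ at $q$. Suppose $\lambda(\alpha)<0$ for a simple root $\alpha$. Then $\lambda(s_\alpha q)\ge\lambda(q)$ gives $q(\alpha)\ge0$, so $\lambda(\alpha)=q(\alpha)-x(\alpha)\ge0$, a contradiction.

By Lemma~\ref{lem:poly}, $Z_+$ is a Minkowski summand of $\Sigma$, and $\lambda$ is minimal on it only at $0$. Hence $q+\gamma\in\Sigma$. This point is at distance $\|\lambda\|$ from $x+\gamma$. It is not the nearest point of $\Sigma$, as it does not minimize $\lambda$.
\end{proof}

\section{Local cohomology of invariants}\label{sec:local}

For $\nu\in\X_\R$, let $\TT_\nu\subset D(T,R)$ be the thick subcategory of perfect modules $X$ such that $\nu+\delta\deg\in\mathcal B(X)$ for some $\delta>0$. Equivalently, $\nu$ is an interior point of $\mathcal B(X)$. Such modules have finite dimensional $T$-weight spaces, and $\TT_0$ consists of the finite dimensional modules.

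By Lemma~\ref{lem:supp}, for a given $\nu$ any sufficiently small $\delta$ works for all $X\in\TT_\nu$ at once. By the same lemma there is a finite $W$-invariant rational fan of pointed cones, refining the Weyl chambers, such that $\TT_\nu$ depends only on the relatively open cone $\tau\ni\nu$. We write $\TT_\tau=\TT_\nu$. If $\tau$ is a face of $\sigma$, then $\TT_\tau\subset\TT_\sigma$.

\subsection{A Hilbert--Mumford criterion}

We say that $X\in D(G,R)$ has \emph{finite multiplicities} if all its isotypic components are finite dimensional. Let $\NN(G,R)$ be the thick subcategory generated by the modules $\Ind_B^GN$, where $N\in D(B,R)$ belongs to $\TT_\nu$ for some dominant $\nu$. The objects of $\NN(G,R)$ are perfect and have finite multiplicities. The converse also holds.

\begin{proposition}\label{prop:HM}
Every perfect $X\in D(G,R)$ with finite multiplicities belongs to $\NN(G,R)$.
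\end{proposition}

\begin{proof}
We use induction on $\dim G+\dim Z$. Let $\mathfrak z\subset\X_\R^W$ be the space of invariant vectors orthogonal to $Z$, and put $\Sigma=Z+\mathfrak z$. By the labels of $X$ we mean those of the irreducible constituents of $\Tor X$. The constructions below do not enlarge the set of their projections to $\mathfrak z$. We only consider labels with these projections, so finitely many of them lie within any given distance of $\Sigma$. Let $m(X)$ be the total multiplicity in $H^*(X)$ of the irreducible modules with labels in $\Sigma$.

Suppose $X$ has labels outside $\Sigma$, and let $x$ be one at maximal distance from $\Sigma$. Define $\lambda$ as in Lemma~\ref{lem:dist}, and put $P=P_\lambda$, $L=L_\lambda$ and $c=\lambda(x+\rho)$. For every label $x'$ of $X$ we have
$$
\lambda(x')\ge\min\lambda(\Sigma)-\|\lambda\|^2=\lambda(x),
$$
and equality implies that $x'+\lambda$ is the point of $\Sigma$ nearest to $x'$. So $X$ is generated in $\lambda$-weights $\ge c$. Hence $\Delta_cX=J\otimes_C\Delta$, where $J=J_c(X)$ and $J\otimes_CK=(\Tor X)_{[c]}$. Consider the morphism
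$$
X\to X''=\Ind_P^G(J\otimes_C\Delta).
$$

We claim that $X''\in\NN(G,R)$. Let $V$ be an irreducible $L$-module of $\lambda$-weight $c$. The complex $X\otimes_R\Delta^-\otimes V^*$ has $\lambda$-weights $\ge0$. By~\eqref{eq:J} and (I2) for the opposite parabolic subgroup $P^-$,
$$
(J\otimes V^*)^L\simeq\big(X\otimes_R\Ind_{P^-}^G(\Delta^-\otimes V^*)\big)^G.
$$
This is finite dimensional, since the induced module is perfect. So $J$ has finite multiplicities. As $\lambda$ is orthogonal to $\mathfrak z$, either $L\ne G$ or $\dim Z_0<\dim Z$. Hence $J\in\NN(L,C)$ by induction. Now let $N\in D(B\cap L,C)$ have $\lambda$-weight $c$ and belong to $\TT_\nu$ for an $L$-dominant $\nu$. Then
$$
\Ind_P^G\big((\Ind_{B\cap L}^LN)\otimes_C\Delta\big)=\Ind_B^G(N\otimes_C\Delta).
$$
For small $\varepsilon>0$ the weight $\lambda+\varepsilon\nu$ is dominant, and $N\otimes_C\Delta\in\TT_{\lambda+\varepsilon\nu}$ by Theorem~\ref{thm:verma}(v). This proves the claim.

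Let $X'$ be the fibre of $X\to X''$. The quotient $(\Tor X)_{[c]}$ of $\Tor(J\otimes_C\Delta)$ induces precisely the constituents of $\Tor X$ with $\lambda(x')=\lambda(x)$, so these cancel in $\Tor X'$. By (I1), the rest of $\Tor(J\otimes_C\Delta)$ induces modules whose labels are conjugate to $x'+\gamma$, with $x'$ as before and $\gamma\in Z_+\setminus\{0\}$. By Lemma~\ref{lem:dist} these are closer to $\Sigma$ than $x$. Moreover, an irreducible module with label in $\Sigma$ has $\lambda$-weights $>c$, so by (I2) it does not occur in $X''$. Thus $m(X')=m(X)$.

Repeating this finitely many times, we may assume that all labels of $X$ lie in $\Sigma$. If $X\ne0$, take an irreducible constituent $V$ of $\Tor X$ of lowest internal degree. The corresponding morphism from $X$ to a shift of $V\otimes K\in\NN(G,R)$ is surjective on cohomology. Its fibre therefore has a smaller value of $m$, and we conclude by induction on $m(X)$.
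\end{proof}

\subsection{Torsion functors}

Let $\Gamma_\tau$ be the right adjoint to the inclusion $\Loc(\TT_\tau)\subset D(T,R)$. Take a rational $\nu\in\tau$, and put $\theta=\nu+\delta\deg$ for a small rational $\delta>0$. For perfect $N$ the modules $\Delta_cN$ belong to $\TT_\tau$, and every morphism from $N$ to an object of $\TT_\tau$ factors uniquely through $\Delta_cN$ for large $c$. Hence
\begin{equation}\label{eq:Gamma}
\Hom(N,\Gamma_\tau X)=\varinjlim_c\Hom(\Delta_cN,X).
\end{equation}

\begin{lemma}\label{lem:Gamma}
With this notation the following properties hold.
\begin{enumerate}
\item[(i)] We have $\theta\le-h(\theta)$, and hence $\nu\le-h(\nu)$, on $\supp\Gamma_\tau R$.
\item[(ii)] The functor $\Gamma_\tau$ has finite cohomological amplitude.
\item[(iii)] Let $\lambda$ be rational and $N\in\TT_\lambda$. If $\nu-\varepsilon\lambda$ lies in the cone $\sigma$ for all small $\varepsilon>0$, then $\RHom_R(N,\Gamma_\tau X)\to\RHom_R(N,\Gamma_\sigma X)$ is an isomorphism for every $X$.
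\end{enumerate}
\end{lemma}

\begin{proof}
(i) The module $\Delta_c(R\langle x\rangle)$ is an iterated extension of modules $J\otimes_C\Delta$ with $J$ perfect of weight $\ge\theta(x)$. By Theorem~\ref{thm:verma}(ii), its dual has $\theta$-weights $\le-\theta(x)-h(\theta)$. So if $\theta(x)>-h(\theta)$, it has no morphisms to $R[i]$, and we apply~\eqref{eq:Gamma}. The second inequality follows by letting $\delta\to0$.

\smallskip

(ii) This follows from~\eqref{eq:Gamma} and Theorem~\ref{thm:verma}(iv).

\smallskip

(iii) The cone of $\Gamma_\tau X\to\Gamma_\sigma X$ belongs to $\Loc(\TT_\sigma)$ and is right orthogonal to $\TT_\tau$. So it suffices to factor every morphism $N\to N'$ with $N'\in\TT_\sigma$ through $\Delta_cN$. Fix $\varepsilon$, and take $\delta$ so small that $\theta-\varepsilon\lambda$ is bounded above on $\supp N'$. The generators of the fibre of $N\to\Delta_cN$ satisfy $\theta>c$. By Theorem~\ref{thm:verma}(iv), $\lambda$ is bounded above on them uniformly in $c$. For large $c$ they therefore avoid $\supp N'$, and the fibre has no morphisms to $N'$.
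\end{proof}

\subsection{A complex indexed by parabolic subgroups}

For a cone $\tau$ in the closed dominant chamber, let $P_\tau\supset L_\tau$ be the corresponding subgroups, with Lie algebras $\mathfrak p_\tau\supset\mathfrak l_\tau$. By a $(\g,P_\tau)$-equivariant module we mean a $P_\tau$-equivariant dg module with a compatible action of $\g$ extending that of $\mathfrak p_\tau$. A \emph{family} $M=(M_\tau)$ consists of such modules and equivariant maps $M_\tau\to M_\sigma$, for $\tau$ a face of $\sigma$, compatible with composition.

Every $X\in D(G,R)$ gives a constant family. It also gives a family $\Gamma X=(\Gamma_\tau X)$ mapping to the constant one, as follows. Consider the modules
$$
U\g\otimes_{U\mathfrak p_\tau}(V\otimes\Delta_cR),
$$
with $\Delta_c$ as in~\eqref{eq:Gamma} and $V$ a finite dimensional graded $P_\tau$-module. They belong to $\Loc(\TT_\tau)$ by the Poincar\'e--Birkhoff--Witt filtration. An equivariant module that is right orthogonal to all of them is right orthogonal to all $\Delta_c(R\langle x\rangle)$, hence to $\TT_\tau$. So by attaching them as cells we get an equivariant model of $\Gamma_\tau X\to X$. We do this by induction on $\dim\tau$, starting from the colimit of the models for the proper faces of $\tau$.

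For a family $M$, the sheaf $\mathcal M_\tau=G\times^{P_\tau}M_\tau$ on $G/P_\tau$ carries a flat connection commuting with the action of $R$. Put
$$
Y_\tau(M)=\RG_{\mathrm{dR}}(G/P_\tau,\mathcal M_\tau)\in D(G,R).
$$
Pulling back to the affine variety $G/L_\tau$, we can represent this by the relative Lie algebra complex $C^*(\g,\mathfrak l_\tau;K[G]\otimes M_\tau)$. In particular,
\begin{equation}\label{eq:inv}
Y_\tau(M)^G=\Hom_{L_\tau}\big(\textstyle\bigwedge^*(\g/\mathfrak l_\tau),M_\tau\big).
\end{equation}
Let $Y(M)$ be the total complex $\bigoplus_\tau Y_\tau(M)[-\dim\tau]$, formed from the pullback maps with the cellular incidence signs. The sum is over the cones in the closed dominant chamber.

\begin{proposition}\label{prop:building}
For every bounded $X\in D(G,R)$ there is a morphism $Y(\Gamma X)\to X[-\dim G]$ whose cone is bounded and right orthogonal to all shifts of $F$.
\end{proposition}

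\begin{proof}
We start with a filtration. Index the Schubert cells of $G/P_\tau$ by the longest elements $w$ of the cosets in $W/W_\tau$, and consider the closed unions of the cells with $\ell(w)\le k$. For $\tau$ a face of $\sigma$, the preimage of such a set in $G/P_\sigma$ is contained in the corresponding set there. So cohomology with supports in these sets gives a finite filtration of $Y(M)$.

If $w$ is longest in $wW_\tau$, then the cell $O_w\subset G/B$ is an affine space bundle over the cell of $w$ in $G/P_\tau$, and the two cells have the same codimension $c_w$. By Kashiwara's equivalence and the homotopy invariance of de Rham cohomology (see~\cite{HTT}), the subquotients of the filtration are therefore the sums, over the elements $w$ of a given length, of
\begin{equation}\label{eq:piece}
\RG_{\mathrm{dR}}\Big(O_w,\bigoplus_{\tau\colon w\tau\subset\Omega_w}\mathcal M_\tau|_{O_w}[-\dim\tau]\Big)[-2c_w].
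\end{equation}
Here
$$
\Omega_w=\{\nu\in\X_\R:\text{for }\beta>0,\ \ \nu(\beta)>0\text{ if }w^{-1}\beta>0,\ \ \nu(\beta)\le0\text{ if }w^{-1}\beta<0\},
$$
so that $w\tau\subset\Omega_w$ exactly when $w$ is longest in $wW_\tau$. If $\lambda$ is regular dominant, then a line $\nu+\R\lambda$ meets $\Omega_w$ in an interval, possibly empty. It has the form $(a,b]$ with $a\ge-\infty$ if $w\ne e$, and the form $(a,\infty)$ if $w=e$.

For the constant family $X$ we have $Y(X)\simeq X\otimes U$, where $U$ is the complex of vector spaces obtained from the trivial connections. For $U$, the term~\eqref{eq:piece} is the compactly supported cohomology of $\Omega_w$, placed $2c_w$ degrees higher. This vanishes for $w\ne e$, and for $w=e$ it is $K[-\dim T-2\dim G/B]$. Thus $Y(X)\simeq X[-\dim G]$. This defines the required morphism. Its cone is $Y(Q)$, where $Q_\tau$ is the cone of $\Gamma_\tau X\to X$, and it is bounded by Lemma~\ref{lem:Gamma}(ii).

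Let $N\in D(B,R)$ belong to $\TT_\lambda$ for a dominant $\lambda$. After a small perturbation we may assume that $\lambda$ is regular and rational. We claim that $Y(Q)\otimes_RN^\vee=0$. Apply $-\otimes_RN^\vee$ to~\eqref{eq:piece}. Since $N$ is $B$-equivariant and $O_w$ is a $B$-orbit, the resulting complex of $\mathcal O$-modules on $O_w$ is acyclic as soon as its fibre at $w$ is. This fibre is
$$
\bigoplus_{\sigma\subset\Omega_w}I_\sigma[-\dim\sigma]=\RG_c(\Omega_w,I),
$$
where $I$ is the constructible complex on $\X_\R$ with stalks $I_\sigma=\RHom_R(N,\operatorname{Cone}(\Gamma_\sigma X\to X))$.

Restrict $I$ to a line $\nu+s\lambda$. By Lemma~\ref{lem:Gamma}(iii), the map from the stalk at $s$ to the stalk at $s-\varepsilon$ is an isomorphism. (It depends only on a pair of cones, so we may assume the point is rational.) For large $s$ the stalk is zero, since then $N\in\TT_{\nu+s\lambda}$. Hence the intersection of the line with $\Omega_w$ is a finite disjoint union of intervals $(a,b]$ on which $I$ is constant, and possibly of a ray on which $I$ vanishes. So its compactly supported cohomology is zero. By base change along $\X_\R\to\X_\R/\R\lambda$ we get $\RG_c(\Omega_w,I)=0$, proving the claim.

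By (I3) it follows that $Y(Q)$ is right orthogonal to $\NN(G,R)$. The cohomological truncations $\tau_{\ge-n}F$ are perfect and have finite multiplicities, so they belong to $\NN(G,R)$ by Proposition~\ref{prop:HM}. As $Y(Q)$ is bounded below, letting $n\to\infty$ gives $\RHom_G(F,Y(Q))=0$.
\end{proof}

\begin{corollary}\label{cor:dual}
If $R=A$ is a noetherian AS regular algebra, then $S=A^G$ has a balanced dualizing complex.
\end{corollary}

\begin{proof}
Let $N$ be a finitely generated graded $S$-module, and let $X$ be the underived tensor product of $N$ and $A$ over $S$. Then $X$ is perfect and $X^G=N$. By Lemma~\ref{lem:Gamma}(i), every $T$-weight space of $\Gamma_\tau X$ is bounded above in internal degree. By~\eqref{eq:inv} the same is true of $Y(\Gamma X)^G$, so this complex has torsion cohomology. The cone of its morphism to $N[-\dim G]$ is bounded and killed by $\RHom_S(K,-)$, hence by $\RG_\m$. Therefore
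$$
\RG_\m(N)\simeq Y(\Gamma X)^G[\dim G].
$$
By Lemma~\ref{lem:Gamma}(ii) this lies in a range of cohomological degrees independent of $N$. The same applies to $A^{\mathrm{op}}$, and Van den Bergh's criterion finishes the proof.
\end{proof}

\begin{corollary}\label{cor:interior}
If $R$ is self-dual and $\rho$ is an interior point of $\Pi$, then $\RHom_S(K,S)$ is one-dimensional.
\end{corollary}

\begin{proof}
Let $\tau\ne0$ be dominant, and let $\nu\in\tau$ be rational. By assumption $h(\nu)>2\nu(\rho)$, while $\bigwedge^*(\g/\mathfrak l_\tau)$ has $\nu$-weights $\ge-2\nu(\rho)$. So $Y_\tau(\Gamma R)^G=0$ by~\eqref{eq:inv} and Lemma~\ref{lem:Gamma}(i). Hence $Y(\Gamma R)^G\simeq(\Gamma_0R)^G$, and Proposition~\ref{prop:building} gives
$$
\RHom_S(K,S)[-\dim G]\simeq\RHom_S(K,(\Gamma_0R)^G).
$$

The module $\Gamma_0R$ is the colimit of the modules $(R/R_{\ge n})^\vee$, so its part of highest internal degree is $K^\vee$. Since $E^*\simeq K^\vee\otimes E$, this line is dual to the part of $E$ of highest internal degree. By self-duality it is therefore a trivial $G$-module. Projection onto it gives a morphism from $\Gamma_0R$ to a shift of the graded dual $R^*$. Both modules belong to $\Loc(\TT_0)$, and the morphism is an isomorphism after applying $\RHom_R(K,-)$. So it is an isomorphism. Thus $(\Gamma_0R)^G$ is a shift of $S^*$, and $\RHom_S(K,S^*)=K$.
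\end{proof}

\section{Reduction to Levi subgroups}\label{sec:levi}

In this section $R$ is self-dual and $0$ is an interior point of $\Pi$. Note that $-w_0$ preserves both $\rho$ and $\Pi$, and acts by $-1$ on $\X_\R^W$. For a dominant rational $\lambda$ we write $P=P_\lambda$, $L=L_\lambda$ and $S'=C^L$. By (I2),
$$
\RHom_P(\Delta,\Delta)\simeq\RHom_P(R,\Delta)\simeq S'.
$$
By (I1), the labels of $\Tor\Ind_P^G\Delta$ are conjugate to elements $\gamma-\rho$, where $\gamma\in Z_+$ is a weight of $\Tor\Delta$. We will choose $\lambda$ so that only the trivial representation occurs.

\subsection{The exterior case}

\begin{proposition}\label{prop:exterior}
If $\rho\notin\Pi$, then there is a dominant rational $\lambda$ with $L\ne G$ such that the graded dg algebras $S$ and $S'$ are quasi-isomorphic.
\end{proposition}

\begin{proof}
Define $\lambda$ as in Lemma~\ref{lem:dist}, with $\Sigma=\Pi$ and $x=-\rho$. It is nonzero and fixed by $-w_0$, so $L\ne G$.

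Every label is at least as far from $\Pi$ as $\rho$. Indeed, it is conjugate to $\rho+\chi$ for a dominant $\chi$. The function $\dist(\cdot,\Pi)$ is convex and invariant under $W$ and $-1$. So it does not increase when we replace $\rho+\chi$ by $\rho+\frac12(\chi-w_0\chi)$. The latter weight is dominant and differs from $\rho$ by a nonnegative combination of positive roots, so the convex hull of its $W$-orbit contains $\rho$.

On the other hand, for $\gamma\in Z_+\setminus\{0\}$ the weight $\gamma-\rho$ is strictly closer to $\Pi$, by Lemma~\ref{lem:dist}. If $\gamma\in\X$, it must therefore be singular. So only the first generator of $\Delta$ contributes to $\Tor\Ind_P^G\Delta$, and $R\to\Ind_P^G\Delta$ is an isomorphism. The morphism of dg algebras $S'\to\RHom_G(\Ind_P^G\Delta,\Ind_P^G\Delta)\simeq S$ is then a quasi-isomorphism, since
$$
\RHom_G(R,\Ind_P^G\Delta)\simeq\RHom_P(R,\Delta)\simeq S'.\qedhere
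$$
\end{proof}

\subsection{The boundary case}

Assume now that $\rho$ lies on the boundary of $\Pi$. Consider the cone of functionals that attain their minimum on $\Pi$ at $-\rho$. It is nonzero, pointed and stable under $-w_0$. Comparing the values at $-\rho$ and $-s_\alpha\rho$, we see that its elements are dominant.

Choose a rational $\lambda$ in the relative interior of this cone with $-w_0\lambda=\lambda$. Then $\lambda$ is a nonzero element of the span of the roots, so $L\ne G$. By~\eqref{eq:Pi}, the face of $\Pi$ on which $\lambda$ is minimal is
$$
\Phi=\Pi_0-\tfrac12\eta,
$$
and $-\rho$ lies in its relative interior.

\begin{lemma}\label{lem:boundary}
For this $\lambda$ we have:
\begin{enumerate}
\item[(i)] if $\gamma\in Z_+\cap\X$ and $\gamma-\rho$ is regular, then $\gamma-\rho\in W\rho$;
\item[(ii)] $\eta=\omega_P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $\gamma-\rho=-w(\rho+\chi)$ with $w\in W$ and $\chi$ dominant. Let $V_1\subset\X_\R$ be the span of the roots of those simple factors on which $\lambda$ is nonzero, and let $V_2$ be its orthogonal complement. Then $\lambda$ is a combination, with strictly positive coefficients, of all the simple roots in $V_1$.

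By~\eqref{eq:Pi} we have $\gamma-\rho\in\Pi$. Hence $-\rho-\chi\in\Pi$, which gives $\lambda(\chi)\le0$. It follows that $\lambda(\chi)=0$ and $\chi\in V_2$. In particular, $-\rho-\chi\in\Phi$, so $\gamma-\rho\in w\Phi$.

The face $w\Phi$ is the sum of a face of $\Pi_0$ and a face $\Psi$ of $Z_+-\frac12\eta$. It contains the point
$$
\gamma-\rho=(\tfrac12\eta-\rho)+(\gamma-\tfrac12\eta),
$$
and $\frac12\eta-\rho$ lies in the relative interior of $\Pi_0$. Therefore $w\Phi=\Pi_0+\Psi$ and $\gamma-\frac12\eta\in\Psi$. But $w\Phi$ is congruent to $\Pi_0$, so by the additivity of the mean width $\Psi$ is a point. Comparing the centres of symmetry, we get $\gamma=\frac12(\eta-w\eta)$.

As $\eta$ is a character of $L$, it is fixed by the reflections in the roots that lie in $V_2$. Hence $\gamma\in V_1$. The $V_2$-components of the dominant weights $\rho$ and $\rho+\chi$ are thus conjugate, and so they are equal. Therefore $\chi=0$.

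\smallskip

(ii) The face $\Phi$ is symmetric about $-\frac12\eta$ and stable under the Weyl group of $L$. Let $w_L$ be the longest element of that group. Then
$$
y=w_L(\rho-\eta)=\omega_P-\eta-\rho
$$
lies in the relative interior of $\Phi$. For a simple root $\alpha$ of $L$ we have $y(\alpha)=-\rho(\alpha)<0$.

Let $\alpha$ be any other simple root. Then $s_\alpha\lambda$ is not dominant, so it does not attain its minimum on $\Pi$ at $-\rho$. As $y$ and $-\rho$ lie in the relative interior of the same face, it does not attain it at $y$ either. This means that $\lambda(s_\alpha y)>\lambda(y)$, that is, $y(\alpha)<0$.

So $y$ is regular and antidominant. In particular, $\eta-\rho=-w_Ly$ is regular. By (i) applied to $\gamma=\eta$ we get $y\in W\rho$, and hence $y=-\rho$.
\end{proof}

\begin{proposition}\label{prop:boundary}
If $\rho$ lies on the boundary of $\Pi$ and $\lambda$ is as above, then $\RHom_S(K,S)$ is a shift of $\RHom_{S'}(K,S')$.
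\end{proposition}

\begin{proof}
By Lemma~\ref{lem:boundary}(i), $G$ acts trivially on $\Tor\Ind_P^G\Delta$. So $\Ind_P^G\Delta$ belongs to the localizing subcategory of $D(G,R)$ generated by the shifts of $R$. Taking invariants identifies this subcategory with the derived category of $S$.

Consider $F'=K\otimes_{S'}\Delta\in D(P,R)$. The module $\Ind_P^GF'$ belongs to the same subcategory, and its invariants are $\RHom_P(R,F')\simeq K$. Hence $\Ind_P^GF'\simeq F$. By (I3) we get
$$
\RHom_S(K,S)=\RHom_G(F,R)\simeq\RHom_{S'}\big(K,\RHom_P(\Delta,R\otimes\omega_P)\big)[\dim G/P].
$$

By Theorem~\ref{thm:verma}(ii) and Lemma~\ref{lem:boundary}(ii), the complex $\Delta^\vee\otimes\omega_P$ has $\lambda$-weights $\le0$, and its part of $\lambda$-weight zero is a free $C$-module on an $L$-invariant generator. So by (I2) the $S'$-module $\RHom_P(\Delta,R\otimes\omega_P)$ is a shift of $S'$.
\end{proof}

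\section{Gorenstein invariants}\label{sec:main}

\subsection{Proof of the main theorem}

\begin{theorem}\label{thm:dg}
If $G$ is connected and $R$ is a self-dual regular $G$-algebra, then $\RHom_{R^G}(K,R^G)$ is one-dimensional.
\end{theorem}

\begin{proof}
We use induction on $\dim G$. Suppose first that $0$ is not an interior point of $\Pi$. As $\Pi$ is symmetric, it then spans a proper $W$-stable rational subspace. The orthogonal complement of this subspace corresponds to a maximal torus of a nontrivial connected normal subgroup $G'\subset G$. By~\eqref{eq:supp}, applied to $X=R$ and $\theta=-\deg$, the weights of $R$ lie in the span of $\Pi$. So $G'$ acts trivially on $H^*(R)$, and we can replace $(G,R)$ by $(G/G',R^{G'})$.

Suppose now that $0$ is an interior point of $\Pi$. If $\rho$ is also an interior point, we apply Corollary~\ref{cor:interior}. Otherwise Proposition~\ref{prop:exterior} or Proposition~\ref{prop:boundary} reduces the assertion to a pair $(L,C)$ with $\dim L<\dim G$. The $L$-algebra $C$ is regular by Theorem~\ref{thm:verma} and self-dual by Lemma~\ref{lem:poly}.
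\end{proof}

\begin{proof}[Proof of the theorem from the introduction]
Put $S=A^{G^\circ}$. By Theorem~\ref{thm:dg}, $\Ext^*_S(K,S)$ is one-dimensional, say concentrated in degree $e$. So the minimal graded injective resolution of $S$ has exactly one indecomposable torsion summand, which is a shift of $S^*$ in degree $e$. Thus the graded dual of $\RG_\m(S)$ is a free module of rank one on one side, placed in degree $-e$. The same argument for $A^{\mathrm{op}}$ applies to the other side.

By Corollary~\ref{cor:dual}, both of these complexes are the balanced dualizing complex of $S$. It follows that $S$ has finite injective dimension on both sides, so it is AS Gorenstein.

Finally, $A^G=S^{G/G^\circ}$. In characteristic zero the invariants of a finite group acting on a noetherian AS Gorenstein algebra are AS Cohen--Macaulay, see~\cite{JZ} and~\cite[Lemma~3.2]{KKZ}.
\end{proof}

\subsection{Consequences}

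If $-1\in W$, then all representations are self-dual, and they remain self-dual on restriction to a subgroup. This gives the following.

\begin{corollary}\label{cor:types}
Let $G$ be a connected semisimple group with no simple factor of type $A_n$ ($n\ge2$), $D_{2n+1}$ or $E_6$. For every rational graded action of $G$ on a noetherian AS regular algebra $A$, the algebra $A^G$ is AS Gorenstein. For every closed reductive subgroup $H\subset G$, the algebra $A^H$ is AS Cohen--Macaulay.
\end{corollary}

\begin{example}
Let $G=\SL(2)$, so that $\X=\Z$, $\rho=1$ and $Z=[-m,m]$ for an integer $m$.

If $m=1$, then $A^G$ is quasi-isomorphic to the regular algebra $C$ by Proposition~\ref{prop:exterior}. So $A^G$ is itself AS regular.

The value $m=2$ is the boundary case. For polynomial rings it occurs for $K^2\oplus K^2$, where $S\to S'$ is the quotient by the determinant. It also occurs for the adjoint representation, where $S\to S'$ is the quadratic extension given by Chevalley restriction.

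For $m\ge3$, Corollary~\ref{cor:interior} applies directly.
\end{example}

\begin{remark}
Suppose a group $\Gamma$ has an invariant cocentral action $(p,\alpha)$ on $\mathcal O(G)$, and $(A,\beta)$ is a $\Gamma$-$\mathcal O(G)$-comodule algebra in the sense of~\cite{BNY}. By~\cite[Proposition~3.4]{BNY}, the invariants of the quantum group $G^{t,\alpha}$ in the graded twisting $A^{t,\beta}$ are isomorphic to $A^G$. So the main theorem applies to these quantum group actions as well. For example, let $H\subset\SL(2)$ be a reductive $(-1)$-admissible subgroup. By Corollary~\ref{cor:types}, the quantum subgroup $H^{t,\alpha}\subset\SL_{-1}(2)$ has AS Cohen--Macaulay invariants in the twisting of every noetherian AS regular $\Gamma$-$\mathcal O(\SL(2))$-comodule algebra. The case of the quantum plane $K_{-1}[x,y]$ follows from~\cite{BNY}.
\end{remark}

\begin{remark}\label{rem:open}
Theorem~\ref{thm:verma}, Propositions~\ref{prop:HM} and~\ref{prop:building}, and Corollary~\ref{cor:dual} do not use self-duality. It is essential in Section~\ref{sec:levi}, where we need $Z_+$ to be a Minkowski summand of $\frac12Z$ and not merely of $Z$. Without it we do not know how to treat all actions for which $\rho$ is not an interior point of $\Pi$. The Hochster--Roberts problem for general actions of, say, $\SL(n)$ with $n\ge3$ is therefore not settled here.
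\end{remark}

\end{document}
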